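\documentclass{amsart}
\usepackage{amsthm, amssymb, mathptmx}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lra}{\longrightarrow}
\newcommand{\diag}{\mathop{\rm diag}}

\theoremstyle{plain}
\newtheorem{Thm}{\quad\sc Theorem}[section]
\newtheorem{Cor}[Thm]{\quad\sc Corollary}
\newtheorem{Prop}[Thm]{\quad\sc Proposition}
\newtheorem{Lem}[Thm]{\quad\sc Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{\quad Remark}

\title{three spins determine a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partition function of the general spin model with three
states determines every forest up to isomorphism. The number three is
optimal. A bounded number of states also suffices for graphs with one cycle
and, for each fixed $k$, for distinguishing the $k$-trees from each other.
\\
\\
2020 {\it Mathematics Subject Classification}: 05C31, 05C05, 05C60, 82B20.
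\end{abstract}
\maketitle

\section*{Introduction}

A graph can be studied by counting its colourings. With $q$ colours, the
finest count of this kind records the size of every colour class and the
number of edges within and between the classes. Its generating function
$Z_q(G)$ is, in the language of statistical mechanics, the partition function
of the general spin model with $q$ states. In graph theory, it is the
homomorphism polynomial studied by Garijo, Goodall and Ne\v set\v ril
\cite{GGN} and by Markstr\"om \cite{Ma}. If $q$ is at least the number of
vertices, then $Z_q(G)$ obviously determines $G$. The problem is to find out
which classes of graphs are separated by one value of $q$, independent of the
size of the graphs.

Trees are the first test for such an invariant, and many polynomials fail it.
Almost all trees have a cospectral mate \cite{Sc}. Gordon and McMahon
\cite{GM} showed that a polynomial counting subtrees determines {\it rooted}
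trees, but the unrooted version of Chaudhary and Gordon \cite{CG} is not a
complete invariant, by the examples of Eisenstat and Gordon \cite{EG}. Neither
is the bivariate Ising polynomial \cite{AM}, nor $Z_2$ itself, which is
equivalent to Crew's generalized degree polynomial (\cite{Cr}, \cite{AMWZ}).
Stanley's question \cite{St} whether the chromatic symmetric function
determines trees concerns an unbounded number of colours. No truncation of the
equivalent $U$-polynomial to a bounded number of deleted edges is complete
\cite{AMZ}. Liu \cite{Li} obtains a complete invariant by multiplying rooted
polynomials over all the leaves, but this product is not given as a partition
function on the tree.

In this paper, we settle the problem for trees: $Z_3$ determines every forest,
even among all graphs (Theorem~\ref{Main}). Consequently, there is a single
weighted graph on three vertices whose homomorphism numbers are different for
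any two non-isomorphic forests. There is also a fixed simple graph $H$ such
that a tree is determined by its $H$-colourings, counted only by the sizes of
the colour classes. In the second part, we treat graphs with one cycle and
$k$-trees, the edge-maximal graphs of treewidth $k$. The latter include the
maximal outerplanar graphs and the stacked triangulations of the sphere. We do
not answer Stanley's question, and we do not reach all planar graphs or all
graphs of bounded treewidth.

Like Orellana and Scott \cite{OS} and Loebl and Sereni \cite{LS}, we root a
tree at its centroid. To mark the centroid directly would cost several
additional states. We therefore use the third state to count the subtrees
which {\it miss} the centroid, and subtract. What remains is the rooted
polynomial of Gordon and McMahon.

\section*{Preliminaries}

All graphs are finite and simple. The following notation is used throughout.
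\begin{itemize}
\item $G=(V,E)$ is a graph with $n\ge 1$ vertices.
\item $e(A)$ is the number of edges with both ends in $A\subset V$.
\item $e(A,B)$ is the number of edges between the disjoint sets $A$ and $B$.
\item $t_1,\dots,t_q$ and $m_{ij}=m_{ji}$, $1\le i\le j\le q$, are
      indeterminates.
\end{itemize}
The {\it partition function with $q$ states} is
$$
Z_q(G):=\sum_{\sigma\colon V\to\{1,\dots,q\}}\ \prod_{v\in V}t_{\sigma(v)}
\prod_{uv\in E}m_{\sigma(u)\sigma(v)}.
$$
Its degrees in the $t_i$ and in the $m_{ij}$ are $|V|$ and $|E|$. Setting
$t_q=0$ gives $Z_{q-1}(G)$. We say that $Z_q$ {\it determines} $G$, if every
graph $G'$ with $Z_q(G')=Z_q(G)$ is isomorphic to $G$.

\subsection*{\quad\sc Profiles}

The {\it profile} of an ordered partition $(A_1,\dots,A_q)$ of $V$, empty
parts being allowed, is the list of the numbers $|A_i|$, $e(A_i)$, and
$e(A_i,A_j)$. The coefficients of $Z_q(G)$ count the partitions with given
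profile. An $r$-tuple of arbitrary subsets of $V$ is the same as a partition
into $2^r$ parts, the cells of its Venn diagram, and so it has a profile, too.
This profile yields the size of each Boolean combination of the subsets, and
the numbers of edges within and between such combinations. Hence:

\begin{Lem}\label{Profile}
If $q\ge 2^r$ and $Z_q(G)=Z_q(G')$, then $G$ and $G'$ have the same number of
$r$-tuples of vertex sets with any given profile.
\end{Lem}

\subsection*{\quad\sc Connected components}

\begin{Lem}\label{Comp}
Let $q\ge3$. If $G$ is connected, then $Z_q(G)$ is irreducible over $\Q$. If
$G$ and $G'$ are arbitrary graphs with $Z_q(G)=Z_q(G')$, then there is a
bijection between their components which preserves $Z_q$.
\end{Lem}

\begin{proof}
Let $G$ be connected and $Z_q(G)=gh$. Both factors are homogeneous in the
$t_i$. Substituting the identity matrix for $(m_{ij})$ turns $Z_q(G)$ into
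$t_1^n+\cdots+t_q^n$, which is irreducible for $q\ge3$. So, one of the factors
has degree zero in the $t_i$. It divides the coefficients $m_{11}^{|E|}$ of
$t_1^n$ and $m_{22}^{|E|}$ of $t_2^n$ and is therefore constant.

Now, $Z_q$ is multiplicative on disjoint unions, and $t_1^nm_{11}^{|E|}$
always has coefficient one. The second assertion follows by unique
factorization.
\end{proof}

\subsection*{\quad\sc Rooted forests}

Let $R$ be a rooted tree whose vertices $v$ carry colours
$c(v)\in\{0,\dots,k\}$. Let $\rho$ be the root and $R_1,\dots,R_s$ the
components of $R-\rho$, rooted at the children of $\rho$. Define
$f(R)\in\Z[x_0,\dots,x_k,y]$ recursively by
$$
f(R):=y+x_{c(\rho)}f(R_1)\cdots f(R_s).
$$
For a forest $F$ of such trees, $f(F)$ is the product of the polynomials of
the components. If there is only one colour, we write $x$ for $x_0$.

Call a set $D$ of vertices of $F$ {\it closed}, if it contains all the
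ancestors of each of its elements. Let $b(D)$ be the set of vertices outside
$D$ which are roots or have their parent in $D$. The recursion gives
\begin{equation}\label{Expand}
f(F)=\sum_{D\ \rm closed}\ y^{|b(D)|}\prod_{v\in D}x_{c(v)}.
\end{equation}
The next statement is a coloured form of the theorem of Gordon and McMahon
\cite{GM}, and its proof by irreducibility follows them and Liu \cite{Li}.

\begin{Prop}\label{Rooted}
A coloured rooted forest $F$ is determined up to isomorphism by $f(F)$.
\end{Prop}

\begin{proof}
Let $R$ be a coloured rooted tree. Grade polynomials by their total degree in
the $x_i$. The top part of $f(R)$ is the monomial $\prod_v x_{c(v)}$. After
the substitution $x_0=\cdots=x_k=x$, the polynomial $f(R)$ is monic of degree
$|R|$ in $x$, is congruent to $x^{|R|}$ modulo $y$, and has constant term $y$.
By Eisenstein's criterion, it is then irreducible.

If $f(R)=gh$, the top parts of $g$ and $h$ are monomials in the $x_i$, so that
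the substitution preserves their degrees. Thus, one factor has degree zero. It
equals its top part and is constant. We have shown that $f(R)$ is irreducible.

Therefore, $f(F)$ determines the multiset of the polynomials of the components
of $F$. For a component $R$, the factorization of $f(R)-y$ yields the colour
of the root and the polynomial of the smaller forest $R-\rho$. We conclude by
induction on the number of vertices.
\end{proof}

\section{Trees}

\subsection*{\quad\sc Definitions}

Let $T=(V,E)$ be a tree. A {\it subtree} is a non-empty connected set
$D\subset V$, that is, a non-empty set with $e(D)=|D|-1$. For an ordered pair
$(u,v)$ of adjacent vertices, the component of $T-uv$ containing $v$, rooted
at $v$, is called a {\it branch} of $T$ at $u$. We set
$$
S(T):=\sum_{D\ \rm subtree}x^{|D|}y^{e(D,V\setminus D)},\qquad
S_j(T):=\sum_{\substack{B\ \rm branch\\ |B|=j}}\bigl(f(B)-y\bigr).
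$$
By \eqref{Expand}, for any rooted tree $B$,
\begin{equation}\label{Branch}
f(B)-y=\sum_D x^{|D|}y^{e(D,B\setminus D)},
\end{equation}
where $D$ runs through the subtrees of $B$ which contain the root.

\subsection*{\quad\sc The main result}

\begin{Thm}\label{Main}
{\rm i)} Every forest is determined by $Z_3$.

{\rm ii)} There are non-isomorphic trees with the same $Z_2$.
\end{Thm}

Part~ii) is known, see \cite{AMWZ} and compare \cite{EG}. We give a short
proof of it among the examples below.

\begin{Cor}
Replace $t_1,t_2,t_3$ and the six entries $m_{ij}$ by algebraically
independent positive real numbers. The value of $Z_3$ on a forest $F$ then
differs from its value on every graph which is not isomorphic to $F$.
\end{Cor}

\subsection*{\quad\sc Proof of Theorem~\ref{Main}~i)}

\subsubsection*{\quad What three states can count}

\begin{Lem}\label{Count}
For a tree $T$, the polynomials $S(T)$ and $S_j(T)$, $1\le j<n$, can be
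computed from $Z_3(T)$.
\end{Lem}

\begin{proof}
For $S(T)$, we use the partitions $(D,V\setminus D)$ with $e(D)=|D|-1$. For
$S_j(T)$, consider the partitions $(C,D,W)$ of $V$ with
$$
|C|=n-j,\qquad e(C,D)=1,\qquad e(C,W)=0,\qquad e(D)=|D|-1.
$$
Exactly one edge $uv$ leaves $C$, say $u\in C$ and $v\in D$. Hence, $C$ and
$B:=D\cup W$ are the two components of $T-uv$. So, $B$ is a branch with $j$
vertices, and $D$ is a subtree of $B$ containing the root $v$. Conversely,
each such pair $(B,D)$ comes from exactly one of these partitions. By
\eqref{Branch}, the sum of the monomials $x^{|D|}y^{e(D,W)}$ is $S_j(T)$. The
conditions and the monomials depend only on the profile.
\end{proof}

\subsubsection*{\quad The centroid}

Recall Jordan's alternative. Either $T$ has a vertex at which all branches
have fewer than $n/2$ vertices, or $T$ has an edge which splits it into two
branches with $n/2$ vertices each. The two cases exclude each other. We call
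this vertex or edge the {\it centroid}. In both cases, the branches with at
most $n/2$ vertices are precisely those which do not contain the centroid.
Define
$$
S^\circ(T):=S(T)-y\sum_{j\le n/2}S_j(T).
$$

\begin{Lem}\label{Centre}
{\rm i)} If the centroid is a vertex, with branches $B_1,\dots,B_s$, then
$$
S^\circ(T)=x\,f(B_1)\cdots f(B_s).
$$

{\rm ii)} If the centroid is an edge, with branches $B_1$ and $B_2$, then
$$
S^\circ(T)=\bigl(f(B_1)-y\bigr)\bigl(f(B_2)-y\bigr),\qquad
S_{n/2}(T)=\bigl(f(B_1)-y\bigr)+\bigl(f(B_2)-y\bigr).
$$
\end{Lem}

\begin{proof}
Let $D$ be a subtree which does not contain the centroid. In case~ii), this
means that $D$ does not contain both ends of that edge. There is exactly one
branch $B$ with $|B|\le n/2$ which contains $D$ and has its root in $D$. Its
root is the vertex of $D$ nearest to the centroid. Moreover,
$e(D,V\setminus D)=1+e(D,B\setminus D)$. By \eqref{Branch}, these subtrees
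contribute exactly $y\sum_{j\le n/2}S_j(T)$ to $S(T)$.

So, $S^\circ(T)$ is the contribution of the subtrees which contain the
centroid. Their intersections with the $B_i$ may be chosen independently. They
are arbitrary closed sets in case~i) and non-empty closed sets in case~ii).
This gives both products. Finally, $B_1$ and $B_2$ are the only branches with
$n/2$ vertices in case~ii).
\end{proof}

\subsubsection*{\quad End of the proof}

By Lemma~\ref{Comp}, it suffices to treat a tree $T$ and a connected graph
$T'$ with $Z_3(T)=Z_3(T')$. They have equally many vertices and edges, so $T'$
is a tree. By Lemma~\ref{Count}, the polynomials $S_j$ and $S^\circ$ agree for
$T$ and $T'$. The centroid is an edge if and only if $n$ is even and
$S_{n/2}\ne0$. Thus, both trees fall under the same case of
Lemma~\ref{Centre}.

In case~i), $S^\circ/x$ is the polynomial of the rooted forest obtained by
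deleting the centroid. In case~ii), the polynomials $f(B_i)-y$ are the two
roots of
$$
X^2-S_{n/2}X+S^\circ\in\Q(x,y)[X].
$$
In either case, Proposition~\ref{Rooted} shows that the rooted branches $B_i$
are the same for $T$ and $T'$, up to isomorphism and order. Hence,
$T\cong T'$. \qed

\subsection*{\quad\sc Some variations and examples}

\subsubsection*{\quad Two states are not enough}

Let $T(a_1,\dots,a_r)$ be a path on $r$ vertices with $a_i$ leaves attached to
the $i$-th vertex. The trees $T(2,2,0,1,1)$ and $T(1,2,1,0,2)$ are not
isomorphic. We claim that they have the same $Z_2$, which proves
Theorem~\ref{Main}~ii).

It suffices to check this for positive real $t_i$ and $m_{ij}$. Put
$$
s:=(\sqrt{t_1},\sqrt{t_2})^\top,\qquad
A:=\diag\Bigl(\sum_j m_{1j}t_j,\ \sum_j m_{2j}t_j\Bigr),\qquad
B:=\bigl(\sqrt{t_i}\,m_{ij}\sqrt{t_j}\bigr).
$$
Summing first over the states of the leaves, we find
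$$
Z_2\bigl(T(a_1,\dots,a_r)\bigr)=s^\top A^{a_1}BA^{a_2}B\cdots BA^{a_r}s.
$$
For our two trees, this is $s^\top AUAUBUAs$ with $U=AB$ and with
$U=BA=(AB)^\top$, respectively.

The matrices $A$ and $B$ are symmetric, and $As=Bs$. In an orthonormal basis
starting with $s/|s|$, they have the same first column
$(\alpha,\beta)^\top$, with $\alpha>0$. Hence, $A=L\Delta_AL^\top$ and
$B=L\Delta_BL^\top$ with diagonal matrices $\Delta_A$, $\Delta_B$ and
$$
L=\begin{pmatrix}1&0\\ \beta/\alpha&1\end{pmatrix}.
$$
With $U':=L^\top UL$, the number in question is $|s|^2$ times the
$(1,1)$-entry of
$$
\Delta_AU'\Delta_AU'\Delta_BU'\Delta_A.
$$
Each term of this entry contains $U'_{12}$ and $U'_{21}$ equally often. It is
therefore unchanged when $U$ is transposed. \qed

\subsubsection*{\quad Counting without edge weights}

For a simple graph $H$ and variables $w_h$, $h\in V(H)$, set
$$
X_H(T):=\sum_{\phi}\ \prod_{v\in V}w_{\phi(v)},
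$$
the sum being taken over the graph homomorphisms $\phi\colon T\lra H$. For a
complete graph $H$, this is Stanley's chromatic symmetric function in finitely
many variables.

\begin{Thm}
There is a simple graph $H$ on $36$ vertices such that any two trees with the
same polynomial $X_H$ are isomorphic.
\end{Thm}

\begin{proof}
The vertices of $H$ are the triples $(d,i,j)$ with $d\in\Z/3$,
$i\in\{1,2,3\}$, and $j\in\{1,2,3,*\}$. We join $(d,i,j)$ to $(d+1,i',i)$ for
all $d,i,j,i'$. With a new variable $z$, substitute
$$
w_{(d,i,j)}=t_im_{ij}\quad(j\ne*),\qquad
w_{(d,i,*)}=\delta_{d,0}\,z\,t_i-\sum_{j=1}^3t_im_{ij}.
$$

Fix the first two coordinates $d(v)$ and $\sigma(v)$ of $\phi(v)$ for all $v$.
The map $d$ is a proper colouring, and we direct an edge from $u$ to $v$ if
$d(v)=d(u)+1$. The only condition on the third coordinate of $\phi(v)$ is that
it be equal to $\sigma(u)$ for every edge $u\to v$. At a source $v$, all four
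values are allowed, and their weights add up to
$\delta_{d(v),0}\,z\,t_{\sigma(v)}$.

So, the coefficient of $z$ comes from the colourings $d$ with exactly one
source $\rho$ and $d(\rho)=0$. As there are $n-1$ edges, every other vertex
then has exactly one incoming edge. Thus, the edges point away from $\rho$,
and $d$ is the distance from $\rho$ modulo $3$. For each $\rho$, the sum over
$\sigma$ is $Z_3(T)$. The coefficient of $z$ is therefore $nZ_3(T)$, where $n$
is the degree of $X_H(T)$, and Theorem~\ref{Main} applies.
\end{proof}

\subsubsection*{\quad Complements}

The profile of a partition in $G$ determines its profile in the complementary
graph. In view of Lemma~\ref{Comp}, the class of graphs determined by $Z_3$ is
closed under complements and disjoint unions. So, it contains every graph
which can be built from trees by these two operations.

\section{Graphs with cycles}

In this part, we mark the centre of the graph directly. The centre may now be
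marked in several ways, and the partition function gives only a sum over the
markings. We will recover the summands from their moments. No attempt is made
to optimize the number of states.

\subsection*{\quad\sc The results}

Let $k\ge1$. The complete graph on $k$ vertices is a {\it $k$-tree}, and so is
every graph obtained from a $k$-tree by joining a new vertex to the vertices
of a $k$-clique.

\begin{Thm}\label{Second}
{\rm i)} Put $L:=(k+1)\cdot(k+1)!$ and $q:=2^{k+3+4L}$. Two $k$-trees with the
same $Z_q$ are isomorphic.

{\rm ii)} For $q=2^{39}$, every graph whose components contain at most one
cycle each is determined by $Z_q$.
\end{Thm}

\subsection*{\quad\sc Proof of Theorem~\ref{Second}~i)}

Let $G$ be a $k$-tree. We may assume $N:=n-k\ge1$.

\subsubsection*{\quad The forest belonging to a clique}

Let $\mathcal T$ be the graph whose nodes are the $k$-cliques and the
$(k+1)$-cliques of $G$, adjacency being inclusion. Each step in the
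construction of $G$ creates one $(k+1)$-clique, attached to an old $k$-clique,
and $k$ new $k$-cliques inside it. So, $\mathcal T$ is a tree, and it has $N$
nodes which are $(k+1)$-cliques, each with $k+1$ neighbours.

Root $\mathcal T$ at a $k$-clique $Q$, and list the $(k+1)$-cliques in order of
their distance from $Q$. The parent node of each of them is $Q$ or lies in an
earlier one. Hence, each of them adds at most one vertex to the union of $Q$
and the earlier ones. There are $N$ of them and they cover $V$, so that each
adds exactly one vertex $v$. We write this clique as $K(v)\cup\{v\}$, where
$K(v)$ is its parent node. Every edge lies in a $(k+1)$-clique. Looking at the
first one containing it, we see that each edge outside $Q$ has a unique
description as $uv$ with $u\in K(v)$.

We define a rooted forest on $V\setminus Q$. If $K(v)=Q$, then $v$ is a root.
Otherwise, the parent node of $K(v)$ is $K(p)\cup\{p\}$ for some $p$, and we
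call $p$ the parent of $v$. Note that $p\in K(v)$, because $K(v)\ne K(p)$. By
induction, $K(v)\setminus Q$ consists of ancestors of $v$. The trees of this
forest are thus the components of $G-Q$. They correspond to the branches of
$\mathcal T$ at $Q$, and the size of a component is the number of
$(k+1)$-cliques in its branch.

The graph $G$ has exactly $(k+1)!$ proper colourings
$c\colon V\lra\{0,\dots,k\}$. Each of them turns our forest into a coloured
rooted forest $F(Q,c)$. Set $\varphi(Q,c):=f(F(Q,c))$.

\begin{Lem}\label{Finger}
{\rm i)} The polynomial $\varphi(Q,c)$ determines the $k$-tree $G$ up to
isomorphism.

{\rm ii)} We have
$$
\varphi(Q,c)=\sum_{(D,X)}(y-1)^{|X|}\prod_{v\in D\setminus Q}x_{c(v)},
$$
summed over the pairs of disjoint sets $D,X\subset V$ with
$$
Q\subset D,\qquad e(D)=\binom k2+k\,|D\setminus Q|,\qquad e(D,X)=k\,|X|.
$$
\end{Lem}

\begin{proof}
i) By Proposition~\ref{Rooted}, we know $F(Q,c)$. All its roots have the same
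colour, and the vertices of $Q$ have the other $k$ colours. If $v$ has parent
$p$, then $K(v)$ is obtained from $K(p)\cup\{p\}$ by removing the vertex of
colour $c(v)$. This reconstructs $G$.

ii) For $Q\subset D$, we have
$$
e(D)=\binom k2+\sum_{v\in D\setminus Q}|K(v)\cap D|.
$$
The condition on $e(D)$ therefore says that $K(v)\subset D$ for all
$v\in D\setminus Q$, i.e., that $D\setminus Q$ is closed. For such a set $D$,
we have $e(D,X)=\sum_{v\in X}|K(v)\cap D|$, and the last condition says that
$X\subset b(D\setminus Q)$. Summation over $X$ gives $y^{|b(D\setminus Q)|}$,
and we obtain \eqref{Expand}.
\end{proof}

\subsubsection*{\quad Central cliques}

A {\it splitting} at the $k$-clique $Q$ is an ordered partition
$(P_1,P_2,P_3)$ of $V\setminus Q$ with no edges between different parts. Its
{\it width} is $\max|P_i|$. Let $\tau(Q)$ be the least width of a splitting at
$Q$, and $\tau:=\min_Q\tau(Q)$. We call $Q$ {\it central}, if $\tau(Q)=\tau$.

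\begin{Lem}\label{Central}
There are at most $k+1$ central cliques.
\end{Lem}

\begin{proof}
Let $\mu(Q)$ be the size of the largest component of $G-Q$. Then
\begin{equation}\label{Width}
\mu(Q)\le\tau(Q)\le\max\{\,\mu(Q),\,N/2\,\}.
\end{equation}
The first inequality is clear. If $\mu(Q)\ge N/2$, split off a largest
component. If $\mu(Q)<N/2$, put components into $P_1$ until the next one would
make $|P_1|>N/2$. Let $P_2$ be that component and $P_3$ the rest. This proves
the second inequality.

Suppose $Q\ne Q'$ are central. Let $\mathcal B$ be the branch of $\mathcal T$
at $Q$ containing $Q'$, and $\mathcal B'$ the branch at $Q'$ containing $Q$.
Together, they contain all $(k+1)$-cliques, and they have at least one in
common. Thus, $2\tau\ge\mu(Q)+\mu(Q')>N$. By \eqref{Width},
$\mu(Q'')\ge\tau$ for every $k$-clique $Q''$.

Assume that a $k$-clique $Q''$ lies strictly between $Q$ and $Q'$ in
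$\mathcal T$. A branch at $Q''$ not containing $Q$ lies in $\mathcal B$ and
misses the root of $\mathcal B$. The remaining branch lies in $\mathcal B'$
and misses the root of $\mathcal B'$. Both roots are $(k+1)$-cliques, whence
$\mu(Q'')<\tau$, a contradiction.

So, any two central cliques have distance two in the tree $\mathcal T$. They
are then all neighbours of one $(k+1)$-clique.
\end{proof}

\subsubsection*{\quad Moments}

Let $\nu(Q)$ be the number of splittings of width $\tau$ at $Q$. It is
positive precisely for the central cliques. Consider
$$
M_j(G):=\sum_{Q,c}\nu(Q)\,\varphi(Q,c)^j,\qquad j=0,\dots,2L-1.
$$
By Lemma~\ref{Finger}~ii), this is a sum over tuples
$$
\bigl(c^{-1}(0),\dots,c^{-1}(k),\ Q,\ P_1,P_2,P_3,\
D_1,X_1,\dots,D_j,X_j\bigr)
$$
of at most $k+3+4L$ sets. Once $\tau$ is given, the conditions on such a tuple
and its contribution depend only on its profile. The number $\tau$ itself can
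be read off the profiles of the tuples $(Q,P_1,P_2,P_3)$.

Now, let $G'$ be a $k$-tree with $Z_q(G')=Z_q(G)$. By Lemma~\ref{Profile},
$M_j(G')=M_j(G)$ for all $j<2L$. By Lemma~\ref{Central}, at most $2L$
different polynomials $\varphi$ occur with non-zero weight in the sums for $G$
and $G'$ together. The Vandermonde determinant over $\Q(x_0,\dots,x_k,y)$
shows that each of them has the same total weight in both sums. In particular,
some polynomial occurs for both graphs, and $G\cong G'$ by
Lemma~\ref{Finger}~i). \qed

\subsection*{\quad\sc Proof of Theorem~\ref{Second}~ii)}

\subsubsection*{\quad Correlations on a cycle}

For a function $a\colon\Z/N\lra\Z_{\ge0}$ and a tuple
$\mathbf i=(i_1,\dots,i_l)$ in $\Z/N$, set
$$
C_{\mathbf i}(a):=\sum_{r\in\Z/N}a(r+i_1)\cdots a(r+i_l).
$$
We use the following theorem of Gr\"unbaum and Moore \cite{GrM} and Pebody
\cite{Pe}, see also \cite{CO}.

\begin{Thm}\label{Deck}
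If $C_{\mathbf i}(a)=C_{\mathbf i}(a')$ for all tuples $\mathbf i$ of length
at most $6$, then $a'$ is a translate of $a$.
\end{Thm}

A cycle in a graph has no preferred direction. Therefore, we need a version in
which $a$ is mixed with its mirror image $a^-(r):=a(-r)$.

\begin{Cor}\label{Dihedral}
If $C_{\mathbf i}(a)+C_{\mathbf i}(a^-)=C_{\mathbf i}(a')+C_{\mathbf i}(a'^-)$
for all tuples $\mathbf i$ of length at most $12$, then $a'$ is a translate of
$a$ or of $a^-$.
\end{Cor}

\begin{proof}
Let $\Lambda$ be the linear combination, with indeterminate coefficients, of
all the $C_{\mathbf i}$ of length at most $6$. The identity
$$
C_{\mathbf i}\,C_{\mathbf j}
=\sum_{r\in\Z/N}C_{(i_1,\dots,i_l,\,j_1+r,\dots,j_m+r)}
$$
and the hypothesis show that the pairs $\{\Lambda(a),\Lambda(a^-)\}$ and
$\{\Lambda(a'),\Lambda(a'^-)\}$ have the same sum and the same sum of squares.
So, $\Lambda(a')$ equals $\Lambda(a)$ or $\Lambda(a^-)$, and
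Theorem~\ref{Deck} applies.
\end{proof}

\subsubsection*{\quad Reading off the correlations}

By Lemma~\ref{Comp} and Theorem~\ref{Main}, we may assume that $G$ and $G'$
are connected, that $Z_q(G)=Z_q(G')$, and that $G$ has exactly one cycle.
Counting edges, we see that $G'$ has exactly one cycle, too. The vertex set
$C$ of the cycle is the unique smallest non-empty set with $e(C)=|C|$. Hence,
both cycles have the same length $N$.

Deleting the edges of the cycle leaves rooted trees $R_p$, $p\in C$. By
Proposition~\ref{Rooted}, we can give $x$ and $y$ positive integer values such
that $f(R)-y$ takes different values on the finitely many non-isomorphic
rooted trees which arise in this way from $G$ and $G'$. Numbering the vertices
along the cycles, we obtain functions $a,a'\colon\Z/N\lra\Z_{>0}$,
$p\mapsto f(R_p)-y$.

Fix $l\le12$ and $i_1,\dots,i_l\in\{0,\dots,N-1\}$. We consider tuples
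$$
\bigl(C,\ \{u\},\ \{v\},\ I_1,\{p_1\},D_1,\ \dots,\ I_l,\{p_l\},D_l\bigr)
$$
of at most $39$ sets. First, we require that $|C|=e(C)=N$ and that $u,v\in C$
be adjacent. Deleting the edge $uv$ turns the cycle into a path starting at
$v$. A set $I\subset C$ is an initial segment of this path if and only if it
is empty, or contains $v$ and satisfies $e(I)-|I\cap\{u\}|=|I|-1$. For
$s=1,\dots,l$, we further require:
\begin{itemize}
\item $p_s\in I_s$, $|I_s|=i_s+1$, and both $I_s$ and $I_s\setminus\{p_s\}$
      are initial segments;
\item $D_s\cap C=\{p_s\}$ and $e(D_s)=|D_s|-1$.
\end{itemize}
All these are conditions on the profile. The first item says that $p_s$ lies
$i_s$ steps after $v$. The second says that $D_s$ is a subtree of $R_{p_s}$
containing the root.

Give the tuple the weight
$$
\prod_{s=1}^l x^{|D_s|}\,y^{e(D_s,\,V\setminus(C\cup D_s))}.
$$
There are $N$ choices of $(u,v)$ for each direction of the cycle. By
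\eqref{Branch}, the total weight is $C_{\mathbf i}(a)+C_{\mathbf i}(a^-)$. By
Lemma~\ref{Profile}, it is the same for $G'$. Corollary~\ref{Dihedral} now
provides an isomorphism of the two cycles under which the attached rooted
trees correspond. Therefore, $G\cong G'$. \qed

\end{document}
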